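\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counter}{Counter-example}
\newtheorem{open}{Open problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda_1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Sharp relations between the generalized principal eigenvalues of
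elliptic operators in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the generalized principal eigenvalues $\la$, $\la'$, $\la''$ studied
by Berestycki and Rossi. For a given diffusion matrix and drift in $\R^N$, we
compute the supremum of each of their differences over all bounded zero order
terms. The answer is expressed through the mean circulation of the drift along
chord-arc curves. It identifies the drifts for which the conjectured equality
$\la'=\la''$ always holds, and those for which $\la>0$ always implies the
maximum principle. In arbitrary domains, we show that $\la'$ is the threshold for
the maximum principle, and that the three eigenvalues of a self-adjoint operator
agree under a sharp growth condition on the diffusion.
\end{abstract}

\medskip

{\em MSC 2020:} Primary 35J15; Secondary 35B09, 35B50, 35P15.

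{\em Keywords:} Generalized principal eigenvalue, maximum principle, drift,
circulation, chord-arc curves.

\tableofcontents

\section{Definitions and main results}

\subsection{Introduction}

How far apart can the generalized principal eigenvalues of an elliptic operator
be? For which drifts do they agree, whatever the zero order term? Which of them
decides whether the maximum principle holds? We answer the first two questions in
the whole space, and the third in every domain.

In an unbounded domain, the classical principal eigenvalue splits into several
quantities. The first, $\la$, is that of H.~Berestycki, L.~Nirenberg and
S.~R.~S.~Varadhan \cite{BNV}, and is defined through positive supersolutions. The
second, $\la'$, is defined through bounded subsolutions (see \cite{BHR}). The
third, $\la''$, is due to H.~Berestycki and L.~Rossi \cite{BR} and uses
supersolutions with positive infimum. For bounded coefficients and smooth
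domains, Theorems 1.6 and 1.7 of \cite{BR} assert that
$$\la''\leq\la'\leq\la,$$
that $\la'=\la$ in the self-adjoint case, and that the maximum principle holds if
$\la''>0$ and fails if $\la'<0$. It was conjectured there that $\la'=\la''$.

\subsection{Motivations: the conjecture and the role of the drift}

P.~Maillard and O.~Tough \cite{MT} related $\la'$ and $\la''$ to the survival of
branching processes. They disproved the conjecture by a counter-example. They
also gave a sufficient condition for $\la=\la'=\la''$, which proves the
conjecture for self-adjoint operators with H\"older continuous coefficients.
S.~Nordmann \cite{No} had shown that $\la>0$ implies the maximum principle when
the coefficients are bounded and regular and the drift derives from a bounded
potential. The equality $\la'=\la''$ is also known when all the coefficients are
H\"older continuous and almost periodic, by work of H.~Berestycki and G.~Nadin
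\cite{BN}. A recent account is given in Section 3 of \cite{Ro}.

These works provide sufficient conditions for equality and examples of strict
inequality. Our purpose is to find the necessary and sufficient condition on the
drift, and the exact size of the discrepancy when it is violated.

\subsection{Hypotheses and definitions}

Let $\Om\subset\R^N$ be a domain, with no regularity assumed. Let $L$ be a linear
second order operator in $\Om$ whose leading matrix $a=(a_{ij})$ is symmetric,
continuous and positive definite, and whose lower order coefficients are locally
bounded. Sub- and supersolutions belong to $W^{2,N}_\loc(\Om)$, and differential
inequalities hold almost everywhere. Following \cite{BR}, we set
\begin{align*}
\la&:=\sup\{\lambda\ :\ \exists\,\phi>0,\ (L+\lambda)\phi\leq0\},\\
\la'&:=\inf\{\lambda\ :\ \exists\,\phi>0\text{ bounded},\ (L+\lambda)\phi\geq0,\
\phi\to0\text{ at each point of }\partial\Om\},\\
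\la''&:=\sup\{\lambda\ :\ \exists\,\phi,\ \textstyle\inf_\Om\phi>0,\
(L+\lambda)\phi\leq0\}.
\end{align*}
The {\em maximum principle} (MP) is the following statement: if $u$ is bounded
above, $Lu\geq0$, and $\limsup u\leq0$ at each point of $\partial\Om$, then
$u\leq0$.

Except in Theorem \ref{thm:MP} and its proof, $a$ is locally Lipschitz-continuous
and we write
\begin{equation}\label{eq:L}
L=L_0+c(x),\qquad L_0u=\dv(a(x)\nabla u)+b(x)\cdot\nabla u .
\end{equation}
Our main theorem requires that
\begin{equation}\label{eq:H}
\begin{gathered}
\Om=\R^N,\qquad a\in W^{1,\infty}(\R^N)\text{ is uniformly elliptic},\\
b\text{ is bounded and uniformly continuous}.
\end{gathered}
\end{equation}
We use the notation
$$|p|_a:=(p\cdot ap)^{1/2},\quad |e|_{a^{-1}}:=(e\cdot a^{-1}e)^{1/2},\quad
\omega:=a^{-1}b,\quad\bar\omega:=\sup|\omega|_a .$$
Lengths of curves are measured in the metric $a^{-1}$. Thus a {\em curve} of
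length $\ell\geq0$ is a Lipschitz map $\gamma:[0,\ell]\to\R^N$ with
$|\gamma'|_{a^{-1}}=1$ a.e., and a {\em ray} is such a map defined on
$[0,\infty)$. The {\em circulation} along $\gamma$ is
$$W_\gamma(s):=\int_0^s\omega(\gamma(t))\cdot\gamma'(t)\,dt .$$
We call $\gamma$ {\em $r$-chord-arc} if $|\gamma(t)-\gamma(s)|\geq r|t-s|$ for all
$s,t$, and {\em chord-arc} if this holds for some $r>0$.

\begin{definition}
Let $\Gamma$ be the set of chord-arc rays starting at $0$, and $\Gamma_r(\ell)$
the set of $r$-chord-arc curves of length $\ell$ starting at $0$. We define
$$\beta':=\Big(\sup_{\gamma\in\Gamma}\,\liminf_{s\to\infty}
\frac{W_\gamma(s)}s\Big)^+,\qquad
\beta'':=\Big(\sup_{r>0}\,\limsup_{\ell\to\infty}\sup_{\gamma\in\Gamma_r(\ell)}
\frac{W_\gamma(\ell)}\ell\Big)^+ .$$
\end{definition}

These numbers do not involve $c$, and $0\leq\beta'\leq\beta''\leq\bar\omega$.

\subsection{Statement of the main results}

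\begin{theorem}\label{thm:main}
Let $N\geq1$ and assume \eqref{eq:H}. Then
$$\sup_c\,(\la-\la')=\frac{(\beta')^2}4,\qquad
\sup_c\,(\la'-\la'')=\sup_c\,(\la-\la'')=\frac{(\beta'')^2}4,$$
where the suprema are taken over $c\in L^\infty(\R^N)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Assume \eqref{eq:H}.
\begin{enumerate}[(i)]
\item The equality $\la'=\la''$ holds for all bounded $c$ if and only if
$\beta''=0$. In that case $\la=\la'=\la''$.
\item If $c$ is bounded and $\la>(\beta')^2/4$, then the MP holds. For no pair
$(a,b)$ can this constant be lowered.
\item If $a,b$ are $\Z^N$-periodic, each of the conditions $\beta'=0$,
$\beta''=0$ is equivalent to $b=a\nabla V$ for some periodic function $V$.
\end{enumerate}
\end{corollary}

For periodic $a$ and $b$, therefore, the conjecture holds for all bounded $c$
only if $L$ is self-adjoint with respect to a periodic weight. It fails even for
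operators of the form $a_{ij}(x)\partial_{ij}+c(x)$, see Counter-example
\ref{ce:nodrift}.

Without periodicity, $\beta''=0$ is much weaker than self-adjointness. An
$r$-chord-arc curve spends a time at most $2R/r$ in any ball of radius $R$. Hence
$\beta''=0$ if $b\to0$ at infinity, however slowly. The same is true if $b$ is
supported in $\bigcup_nB_1(2^ne_1)$, however strongly it rotates in these balls.
This last example shows why one cannot use all curves in the definition of
$\beta''$. One can also have $\beta'=0<\beta''$: take $N=1$, $a=1$, and $b$
vanishing on $(-\infty,0)$ with averages over $[0,x]$ oscillating between $0$ and
$1$ as $x\to+\infty$.

The next two results concern arbitrary domains and unbounded coefficients. The
first one is elementary. It replaces $\la''$ by $\la'$ in Theorem 1.6(i) of
\cite{BR} and removes the growth conditions imposed there. It may be compared with
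the criterion for global survival in \cite{MT}.

\begin{theorem}\label{thm:MP}
For any $\Om$ and $L$, the MP fails if and only if there is a bounded function
$\phi>0$ with $L\phi\geq0$ which tends to $0$ at each point of $\partial\Om$. In
particular, the MP holds if $\la'>0$ and fails if $\la'<0$. Moreover,
$\la'\leq\la$.
\end{theorem}

\begin{theorem}\label{thm:domain}
Let $\Om$ be any domain and let $L$ be given by \eqref{eq:L}, with $a,c$ bounded
on bounded subsets of $\Om$ and $|a(x)|=o(|x|^2)$ as $|x|\to\infty$. Let $V$ be
locally Lipschitz-continuous and bounded above in $\Om$, and suppose that
$D:=\sup_\Om|\omega-\nabla V|_a$ is finite. Then:
\begin{enumerate}[(i)]
\item $\la-D^2/4\leq\la'\leq\la$;
\item $\la-D^2/4\leq\la''\leq\la$ if $c^+$ grows at most polynomially.
\end{enumerate}
In particular, $\la=\la'=\la''$ if $b=0$ and $c^+$ grows at most polynomially.
\end{theorem}

So the self-adjoint case of the conjecture needs no uniform ellipticity, no
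boundedness of the coefficients and no smoothness of $\Om$. Counter-example
\ref{ce:quadratic} shows that $o(|x|^2)$ cannot be replaced by $O(|x|^2)$.

Theorem \ref{thm:domain} is only an estimate, and we do not determine the exact
gaps when a boundary is present.

\begin{open}
Does Theorem \ref{thm:main} extend to uniformly smooth domains, with chord-arc
curves defined through the intrinsic distance of $\Om$?
\end{open}

Several classical ideas enter the proofs. Integrating $L\phi/\phi$ against a
density underlies the variational formulas of Donsker and Varadhan \cite{DV} and of
Holland \cite{Ho}. The functions $V$ of Section \ref{sec:upper} are variants of
Ma\~n\'e's action potential (see \cite{CIPP}), and Lemma \ref{lem:ext} is an
extension result of Whitney type \cite{Wh}. The slowly varying weights of Section
\ref{sec:domain} are familiar from the $L^p$-independence of spectra (see
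\cite{St}). Bounded subsolutions are produced by semilinear equations, as in the
proof of Theorem 1.7(ii) of \cite{BR}. The main difficulty is to show that only
chord-arc curves matter. This is done in Lemma \ref{lem:chord} and Proposition
\ref{pro:key}.

\section{Preliminary considerations}

\subsection{Known properties of the eigenvalues}

Adding a constant to $c$ subtracts it from each of the three eigenvalues. We
recall from Section 2.2 of \cite{BR} that $\la$ is nonincreasing with respect to
$c$ and $\Om$, and that it is the limit of the Dirichlet principal eigenvalues
along any exhaustion of $\Om$ by bounded smooth domains. If $\la>-\infty$, there
is a function $\vp>0$ with
$$L\vp=-\la\vp\quad\text{in }\Om .$$
The letter $\vp$ is reserved for it. Under \eqref{eq:H} and for bounded $c$, the
three eigenvalues are finite, and $\la''\leq\la'\leq\la$ by Theorem 1.7 of
\cite{BR}.

The method of sub- and supersolutions is used in the following form.

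\begin{lemma}\label{lem:sub}
Let $F(x,s)$ be measurable, locally bounded, and locally Lipschitz-continuous in
$s$ locally uniformly in $x\in\Om$, with $F(\cdot,0)\leq0$. Let $z\geq0$ be
continuous, with $z\in W^{2,N}_\loc$ and $Lz\geq F(x,z)$ in $\{z>0\}$. Let
$\psi\in C^2(\Om)$ satisfy $\psi\geq z$ and $L\psi\leq F(x,\psi)$. Then
$Lv=F(x,v)$ has a solution in $\Om$ with $z\leq v\leq\psi$.
\end{lemma}

\begin{proof}
Fix a smooth domain $\Om'\Subset\Om$ and a large constant $M$. Starting from
$v_0=\psi$, solve $(L-M)v_{j+1}=F(x,v_j)-Mv_j$ in $\Om'$, with $v_{j+1}=\psi$ on
$\partial\Om'$. By induction and comparison, $0\leq v_{j+1}\leq v_j$, and then
$v_{j+1}\geq z$ by comparison in $\Om'\cap\{z>0\}$. Interior estimates allow us to
let $j\to\infty$ and then $\Om'\nearrow\Om$.
\end{proof}

\subsection{Standard estimates in the whole space}

Assume \eqref{eq:H} and let $c$ be bounded. For functions defined in $\R^N$, we
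have
\begin{align}
w>0,\quad|Lw|\leq\Lambda w\quad&\Longrightarrow\quad|\nabla\log w|\leq C,
\label{eq:loglip}\\
w\geq0,\quad Lw\leq-\one_{B_1(y)}\quad&\Longrightarrow\quad
w\geq\kappa\ \text{ in }B_1(y).\label{eq:lower}
\end{align}
The first property follows from Harnack's inequality and the interior $W^{2,p}$
estimate. For the second, compare $w$ with a small multiple of $1-|x-y|^2$, using
the operator $L_0-\|c\|_\infty$, and apply the weak Harnack inequality (see
Chapter 9 of \cite{GT}). The constants $C,\kappa>0$ depend only on $N$, $a$, upper
bounds for $\|b\|_\infty$, $\|c\|_\infty$ and, in the case of $C$, on $\Lambda$.

Suppose that $\la>0$, that $f\geq0$ is bounded and that $L\psi\leq-f$ for some
$\psi>0$. The solutions of $Lw_n=-f$ in $B_n$, $w_n=0$ on $\partial B_n$, increase
to the minimal nonnegative solution $Gf$ of $Lw=-f$ in $\R^N$, and $Gf\leq\psi$.
If $f$ has compact support, a multiple of $\vp$ can serve as $\psi$.

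If moreover $b$ is Lipschitz-continuous, the adjoint $L^*g=\dv(a\nabla g-bg)+cg$
satisfies the same hypotheses as $L$. It has the same $\la$, since this is true in
balls. We write $\vp^*$, $G^*$ for the corresponding objects. For $f\geq0$ bounded
and compactly supported,
\begin{equation}\label{eq:green}
\int(G^*f)(-L\psi)\leq\int f\psi\qquad\text{whenever }\psi>0,\ L\psi\leq0 .
\end{equation}
This follows from Green's formula in $B_n$, where the boundary term has a sign,
and from monotone convergence.

Finally, $\int\dv J=0$ whenever $J$ and $\dv J$ are integrable in $\R^N$, as one
sees with a cutoff function. Let $\rho>0$ be integrable, with $\log\rho$
Lipschitz-continuous, and set
$$\ip pq_\rho:=\int\rho\;p\cdot aq,\qquad\|p\|_\rho^2:=\ip pp_\rho .$$
Let $\psi,w>0$ be such that $L_0\psi/\psi$ and $L_0w/w$ are bounded. The function
$\eta:=\log(\psi/w)$ is Lipschitz-continuous by \eqref{eq:loglip}, and
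$$\frac{L_0\psi}\psi-\frac{L_0w}w=\dv(a\nabla\eta)+(b+2a\nabla\log w)\cdot
\nabla\eta+|\nabla\eta|_a^2 .$$
Multiplying by $\rho$ and integrating by parts, we obtain
\begin{equation}\label{eq:DV}
\int\rho\Big(\frac{L_0\psi}\psi-\frac{L_0w}w\Big)
=\ip{\omega+\nabla\log(w^2/\rho)}{\nabla\eta}_\rho+\|\nabla\eta\|_\rho^2 .
\end{equation}

\section{Maximum principle}

\begin{lemma}\label{lem:pos}
Let $z\geq0$, $z\not\equiv0$, be bounded and continuous and tend to $0$ at each
point of $\partial\Om$. Assume that $z\in W^{2,N}_\loc$ and $Lz\geq0$ in
$\{z>0\}$. Then there is a bounded $w>0$ with $Lw\geq0$ in $\Om$ which tends to
$0$ at each point of $\partial\Om$. If $\Om=\R^N$ and $c$ is bounded, one can also
require that $Lw/w$ be bounded.
\end{lemma}

\begin{proof}
If $\Om=\R^N$, let $\psi:=1+\sup z$. Otherwise let
$d:=\min(1,\dist(\cdot,\partial\Om))$ and, by a partition of unity, choose
$\psi\in C^\infty(\Om)$ with $z+d\leq\psi\leq z+3d$. Set
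$$q:=\frac{(L\psi)^+}{\psi-z},\qquad F(x,s):=q(x)(s-z(x))^+ .$$
Lemma \ref{lem:sub} gives $w$ with $z\leq w\leq\psi$ and $0\leq Lw\leq qw$. The
strong maximum principle for $L-q$ yields $w>0$. If $\Om=\R^N$ and $c$ is bounded,
so is $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
A function $\phi$ as in the statement violates the MP. Conversely, if $u$ violates
the MP, we apply Lemma \ref{lem:pos} to $z=u^+$. The assertions on the sign of
$\la'$ follow from its definition. If $\lambda>\la$, some smooth domain
$\Om'\Subset\Om$ has Dirichlet principal eigenvalue less than $\lambda$. Lemma
\ref{lem:pos}, applied to $L+\lambda$ and to the corresponding eigenfunction
extended by $0$, gives $\la'\leq\lambda$.
\end{proof}

\section{Upper bounds for the gaps}\label{sec:upper}

In this section \eqref{eq:H} holds and $c$ is bounded. We prove that
\begin{equation}\label{eq:goal}
\la>\frac{(\beta'')^2}4\ \Longrightarrow\ \la''\geq0,\qquad\quad
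\la>\frac{(\beta')^2}4\ \Longrightarrow\ \la'\geq0 .
\end{equation}
Since constants can be added to $c$, and $\la'\leq\la$, this gives all the upper
bounds in Theorem \ref{thm:main}.

The plan is as follows. A solution of $L$ and a solution of $L^*$ define a
current, which we replace by the nearest gradient $\nabla h$ of a Lipschitz
function. Curves along which $h$ increases at a definite rate are chord-arc, so
the circulation along them is controlled by $\beta'$ or $\beta''$.

\subsection{A penalized circulation}

Let $\beta,\delta,A>0$. Set $K:=2\bar\omega+2$ and
$$\K:=\{h\text{ Lipschitz-continuous in }\R^N\ :\ h(0)=0,\
|\nabla h|_a\leq A\text{ a.e.}\}.$$
For $h\in\K$ and a curve $\gamma$ of length $\ell$, define
$$I_h(\gamma;s):=W_\gamma(s)-\beta s-K\int_0^s\Big(1-\frac{(h\circ\gamma)'}\delta
\Big)^+,$$
$$I_h(\gamma):=I_h(\gamma;\ell),\qquad
\underline I_h(\gamma):=\min_{0\leq s\leq\ell}I_h(\gamma;s).$$
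The function $I_h(\gamma;\cdot)$ has Lipschitz constant at most
$\Lambda_0:=\bar\omega+\beta+K(1+A/\delta)$. We fix $C_a$ such that every straight
segment $[x,x']$ has length at most $C_a|x-x'|$.

\begin{lemma}\label{lem:chord}
There is $r>0$ with the following property. For any $h\in\K$ and any curve
$\gamma$, there is an $r$-chord-arc curve $\tilde\gamma$ with the same endpoints
such that $I_h(\tilde\gamma)\geq I_h(\gamma)$ and
$\underline I_h(\tilde\gamma)\geq\underline I_h(\gamma)$.
\end{lemma}

\begin{proof}
Consider the curves which have the same endpoints as $\gamma$, are no longer than
$\gamma$, and satisfy $\underline I_h\geq\underline I_h(\gamma)$. We claim that
$I_h$ has a maximizer $\tilde\gamma$ in this class. In an arbitrary
parametrization, $I_h$ is the integral of
$$\omega(\gamma)\cdot\gamma'-\beta|\gamma'|_{a^{-1}}
-K\big(|\gamma'|_{a^{-1}}-(h\circ\gamma)'/\delta\big)^+ .$$
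This expression is continuous in the position and concave in
$(\gamma',(h\circ\gamma)')$. Parametrize a maximizing sequence on $[0,1]$ with
constant speed. A subsequence converges uniformly, and the pairs
$(\gamma',(h\circ\gamma)')$ converge weakly. The integral over each interval
$[0,t]$ is upper semicontinuous under this convergence, and the length is lower
semicontinuous. The claim follows.

Choose $r$ so that $C_ar\leq\min(1,\delta/(2A),1/\Lambda_0)$. Suppose that
$|\tilde\gamma(t)-\tilde\gamma(s)|<r(t-s)$ for some $s<t$. The segment joining
these two points has length $\sigma<C_ar(t-s)$. Hence
$h(\tilde\gamma(t))-h(\tilde\gamma(s))\leq A\sigma\leq\delta(t-s)/2$, and
$$I_h(\tilde\gamma;t)-I_h(\tilde\gamma;s)\leq(\bar\omega-K/2)(t-s)=-(t-s).$$
Along any initial part of the segment, $I_h$ decreases by at most
$\Lambda_0\sigma<t-s$. Replacing $\tilde\gamma|_{[s,t]}$ by the segment therefore
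shortens the curve, does not decrease $\underline I_h$, and increases $I_h$. This
contradicts maximality.
\end{proof}

We call a Lipschitz function $V$ a {\em potential for $h$ in the open set $U$} if
$\nabla V=0$ a.e.~outside $U$ and
\begin{equation}\label{eq:HJ}
(\omega-\nabla V)\cdot e\leq\beta|e|_{a^{-1}}
+K\big(|e|_{a^{-1}}-\nabla h\cdot e/\delta\big)^+
\quad\text{a.e.~in }U,\ \ \forall e\in\R^N.
\end{equation}
A sufficient condition for \eqref{eq:HJ} is
\begin{equation}\label{eq:DP}
V(x')\geq V(x)+I_h([x,x'])\quad\text{for all $x\in U$ and all $x'$ close to $x$.}
\end{equation}
Indeed, fix $e$, take $x'=x+te$, divide by $t$ and let $t\to0^+$. By Lebesgue's
theorem on the lines parallel to $e$, this gives the inequality for a.e.~$x$. It
suffices to do so for a countable dense set of vectors $e$.

\subsection{The basic inequality}\label{sec:key}

Here we assume that $b$ is Lipschitz-continuous and that $\la>\beta^2/4$. We
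consider functions $w,g>0$ and bounded functions $k_1,k_2\geq0$ such that
\begin{equation}\label{eq:wg}
\begin{gathered}
Lw=-k_1w,\qquad L^*g=k_2g-\one_{B_1},\qquad wg\in L^1(\R^N),\\
|\nabla\log w|_a,\ |\nabla\log g|_a,\ |\nabla\log\vp|_a\leq C_0 .
\end{gathered}
\end{equation}
Let $K':=\bar\omega+\beta+K$. We fix $\delta$ small and $A\geq4C_0$ large, so that
$$\theta:=\frac{2C_0+K'}A<1,\qquad
\e:=2(1-\theta)\la-\frac{\beta^2}2-\frac{K\delta}4>0 .$$
These constants, and hence $r$ in Lemma \ref{lem:chord}, depend on $w,g$ only
through $C_0$. Set
$$Z:=\int_{B_1}w,\quad\rho:=\frac{wg}Z,\quad T:=\int\rho,\quad
\xi:=\log\frac wg,\quad v:=\omega+\nabla\xi,$$
$$\nu_0:=\frac{w\one_{B_1}}Z,\qquad\nu_1:=(k_1+k_2)\rho .$$
We drop the index $\rho$ from scalar products and norms. Since
$$\dv(\rho\,av)=\frac{gLw-wL^*g}Z=\nu_0-\nu_1,$$
every bounded Lipschitz function $\zeta$ satisfies
\begin{equation}\label{eq:flux}
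\ip v{\nabla\zeta}=\int\zeta\,(\nu_1-\nu_0).
\end{equation}
Taking $\zeta=1$, and then $\zeta=\min(|x|,R)$ with $R\to\infty$, we get
\begin{equation}\label{eq:moment}
\int\nu_1=\int\nu_0=1,\qquad\int|x|\,\nu_1\leq1+CT,
\end{equation}
with $C$ depending on $a$, $\bar\omega$, $C_0$. By truncation, \eqref{eq:flux}
then holds for all Lipschitz $\zeta$.

The gradients of the elements of $\K$ form a closed convex set for $\|\cdot\|$.
Hence there is a unique $h\in\K$ which maximizes
$$E(\zeta):=2\ip v{\nabla\zeta}-\|\nabla\zeta\|^2=\|v\|^2-\|v-\nabla\zeta\|^2 .$$
We call it the {\em projection} associated with $(w,g)$.

\begin{proposition}\label{pro:key}
Let $h$ be this projection and let $V$ be a potential for $h$ in $U$, where
$\int_{\R^N\setminus U}\rho\leq1$. Then
$$\e T\leq\int(\xi+V)(\nu_1-\nu_0)+\bar\omega A+2 .$$
\end{proposition}

\begin{proof}
Set $X:=\|\nabla h\|^2$ and $Y:=\ip{v-\nabla h}{\nabla h}$. The variational
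inequality for $h$ reads $\ip{v-\nabla h}{\nabla\zeta}\leq Y$ for $\zeta\in\K$.
Thus $Y\geq0$ and, for every Lipschitz function $\zeta$,
\begin{equation}\label{eq:VI}
\ip{v-\nabla h}{\nabla\zeta}\leq\frac YA\,\operatorname*{ess\,sup}|\nabla\zeta|_a .
\end{equation}

{\em Step 1: a lower bound for $X+2Y$.}\\
Let $\eta:=\log(\vp/w)$. Identity \eqref{eq:DV} gives
$$-\la T+\int k_1\rho=\ip v{\nabla\eta}+\|\nabla\eta\|^2=-\tfrac14E(-2\eta).$$
We have $\int k_1\rho\leq1$, and $-2\eta$ belongs to $\K$ up to an additive
constant. Therefore
\begin{equation}\label{eq:XY}
X+2Y=E(h)\geq4(\la T-1).
\end{equation}

{\em Step 2: exchanging $\nabla h$ for $v$.}\\
Let $p:=|\nabla h|_a$. Taking $e=a\nabla h$ in \eqref{eq:HJ}, we find
\begin{equation}\label{eq:point}
(\omega-\nabla V)\cdot a\nabla h\leq\beta p+K(p-p^2/\delta)^+\quad
\text{a.e.~in }U.
\end{equation}
It follows that $-\nabla V\cdot a\nabla h\leq K'A$ a.e.~in $U$, and this is trivial
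outside $U$. So, for $t>0$,
$$|\nabla(h-tV)|_a^2\leq A^2+2tK'A+O(t^2)$$
uniformly in $\R^N$. By \eqref{eq:VI} with $\zeta=h-tV$,
$$Y-t\ip{v-\nabla h}{\nabla V}\leq Y\big(1+tK'/A+O(t^2)\big).$$
Letting $t\to0^+$ gives $\ip{\nabla h-v}{\nabla V}\leq K'Y/A$. Also,
\eqref{eq:VI} with $\zeta=-\xi$ gives $\ip{\nabla h-v}{\nabla\xi}\leq2C_0Y/A$.
Adding these and using \eqref{eq:flux}, we obtain
$$\ip{\nabla h}{\nabla(\xi+V)}\leq S+\theta Y,\qquad
S:=\int(\xi+V)(\nu_1-\nu_0).$$

{\em Step 3: conclusion.}\\
The right-hand side of \eqref{eq:point} is at most $(p^2+\beta^2)/2+K\delta/4$.
Outside $U$, its left-hand side is at most $\bar\omega A$. Hence
\begin{align*}
X+Y=\ip v{\nabla h}&=\ip{\nabla(\xi+V)}{\nabla h}+\ip{\omega-\nabla V}{\nabla h}\\
&\leq S+\theta Y+\frac X2+\Big(\frac{\beta^2}2+\frac{K\delta}4\Big)T+\bar\omega A .
\end{align*}
On the other hand, \eqref{eq:XY} yields $X/2+(1-\theta)Y\geq2(1-\theta)(\la T-1)$.
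The result follows from the definition of $\e$.
\end{proof}

\subsection{The bound for $\la-\la''$}

We prove the first implication in \eqref{eq:goal}. Fix $\beta>\beta''$ with
$\beta^2/4<\la$, and suppose first that $b$ is Lipschitz-continuous. For
$y\in\R^N$, take
$$w=w_y:=G\one_{B_1(y)},\quad g:=G^*\one_{B_1},\quad
k_1:=\one_{B_1(y)}/w,\quad k_2:=0 .$$
All constants below are independent of $y$. By \eqref{eq:lower} and
\eqref{eq:loglip}, the gradient bounds in \eqref{eq:wg} hold. Since
$\one_{B_1(y)}\leq C\vp/\vp(y)$, we have $w\leq C\vp/\vp(y)$. Thus $w(y)\leq C$,
and $wg\in L^1$ by \eqref{eq:green} with $\psi=\vp$.

Let $h$ be the projection associated with $(w,g)$, and define
$$V(x):=\sup\{I_h(\gamma)\ :\ \gamma\text{ is a curve from $0$ to $x$}\}.$$
As $\beta>\beta''$, the quantity $W_\gamma(\ell)-\beta\ell$ is bounded above for
$\ell\geq0$, $\gamma\in\Gamma_r(\ell)$. So Lemma \ref{lem:chord} gives $V\leq C$.
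Moreover, $V(0)\geq0$ and \eqref{eq:DP} holds for all $x,x'$. Hence $V$ has
Lipschitz constant at most $C_a\Lambda_0$, it is a potential for $h$ in $\R^N$,
and $\int V(\nu_1-\nu_0)\leq C$.

Here $\nu_1=g\one_{B_1(y)}/Z$, so that $Z=\int_{B_1}w=\int_{B_1(y)}g$ by
\eqref{eq:moment}. Both $w(0)$ and $g(y)$ are therefore comparable to $Z$, and
$$\int\xi(\nu_1-\nu_0)\leq\xi(y)-\xi(0)+C
=\log\frac{w(y)g(0)}{g(y)w(0)}+C\leq-2\log w(0)+C .$$
Proposition \ref{pro:key} gives $2\log w(0)\leq C-\e T$, and \eqref{eq:moment}
gives $|y|\leq2+CT$. Consequently $w_y(0)$ decays exponentially as
$|y|\to\infty$.

The balls $B_1(y)$, $y\in N^{-1/2}\Z^N$, cover $\R^N$ with bounded overlap. By
\eqref{eq:loglip} and interior estimates, the sum $\psi$ of the corresponding $w_y$
converges in $W^{2,N}_\loc$. By \eqref{eq:lower},
\begin{equation}\label{eq:psi}
\psi\geq\kappa,\qquad-C\psi\leq L\psi\leq0 .
\end{equation}
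Thus $\la''\geq0$. Note that the constants in \eqref{eq:psi} do not depend on the
Lipschitz constant of $b$.

In the general case, approximate $b$ uniformly by Lipschitz fields $b_j$, and call
$L_j$ the resulting operators. The associated numbers $\beta''$ converge to that of
$b$, and $L_j\vp\leq(-\la+o(1))\vp$ by \eqref{eq:loglip}. For large $j$, the above
argument therefore gives $\psi_j$ satisfying \eqref{eq:psi} for $L_j$. The
gradients $\nabla\log\psi_j$ are bounded uniformly in $j$, whence
$L\psi_j\leq o(1)\psi_j$. This shows that $\la''\geq0$.\qed

\subsection{The bound for $\la-\la'$}

We prove the second implication in \eqref{eq:goal}. Now the current has to be
absorbed where the circulation has become very negative. That region depends on
$h$, which in turn depends on the absorption, so we use a fixed point argument.

Assume by contradiction that $\la>(\beta')^2/4$ and $\la'<0$. Lemma \ref{lem:pos}
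provides a bounded $w>0$ with $0\leq Lw\leq Cw$. Replace $b$ by a Lipschitz field
$\tilde b$, call $\tilde L$ the new operator, and then subtract the bounded function
$\tilde Lw/w$ from $c$. Since $\log w$ and $\log\vp$ are Lipschitz-continuous, these
changes lower $\la$ by at most $C\|b-\tilde b\|_\infty$. They alter $\beta'$ by at
most $C\|b-\tilde b\|_\infty$. We may thus assume that, for some $\beta>\beta'$,
$$b\text{ is Lipschitz-continuous},\qquad Lw=0,\qquad\la>\beta^2/4 .$$

{\em Step 1: from a function $V$ to a projection.}\\
For $n\geq1$, let $\V_n$ be the set of functions $V\geq0$ which vanish outside $B_n$
and have Lipschitz constant at most $C_a\Lambda_0$. It is convex and compact for
the uniform norm. For a measurable $k:\R^N\to[0,1]$, let $g_k$ be the minimal
positive solution of $(L^*-k)g=-\one_{B_1}$. By \eqref{eq:lower} and
\eqref{eq:loglip}, the gradient bounds in \eqref{eq:wg} hold with $C_0$
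independent of $k$. This fixes $\delta$, $A$, $\e$, $\Lambda_0$, $r$ independently
of $n$.

For $V\in\V_n$ we take $k=(1-V)^+$ and write $g[V]:=g_k$. Since
$k\geq\bar k:=\one_{\R^N\setminus B_n}$, we have
\begin{equation}\label{eq:dom}
g[V]\leq g_{\bar k}\leq G^*\one_{B_1}\leq C\vp^* .
\end{equation}
Inequality \eqref{eq:green} for $L-\bar k$, with $\psi=w$, shows that
$wg_{\bar k}\in L^1$. So $(w,g[V])$ satisfies \eqref{eq:wg} with $k_1=0$ and
$k_2=(1-V)^+$. Let $h[V]$ be the associated projection.

We claim that, if $V_j\to V$ in $\V_n$, then
\begin{equation}\label{eq:cont}
\nabla h[V_j]\to\nabla h[V]\quad\text{in }L^2_\loc(\R^N).
\end{equation}
Comparison with $\vp^*$ in the approximating balls gives
$|g[V_j]-g[V]|\leq C\|V_j-V\|_\infty\vp^*$. By interior estimates,
$g[V_j]\to g[V]$ in $C^1_\loc$. By \eqref{eq:dom} and dominated convergence, the
corresponding functionals $E_j$ converge to $E$ uniformly on $\K$. Hence
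$E(h[V_j])\to E(h[V])$. The claim follows because, by the variational inequality,
$E(h[V])-E(\zeta)\geq\|\nabla h[V]-\nabla\zeta\|^2$ for $\zeta\in\K$.

{\em Step 2: from a function $h$ to a potential.}\\
For $h\in\K\cap C^1(\R^N)$, define
$$V^h(x):=\inf\{-\underline I_h(\gamma)\ :\ \gamma\text{ is a curve from $x$ to }
\R^N\setminus B_n\}.$$
Placing a segment in front of a curve shows that
$$V^h(x)\leq\max\big(C_a\Lambda_0|x-x'|,\ V^h(x')-I_h([x,x'])\big).$$
Hence $V^h\in\V_n$, and \eqref{eq:DP} holds in $\{V^h>0\}$. So $V^h$ is a potential
for $h$ in this set. For $x\in B_n$ we may stop the curves on $\partial B_n$, and
then, by Lemma \ref{lem:chord}, keep only those of length at most $2n/r$. It follows
that $h\mapsto V^h$ is continuous from the $C^1_\loc$ topology to $\V_n$.

We claim that $M_n:=\inf_hV^h(0)$ tends to $+\infty$ as $n\to\infty$. Otherwise,
Lemma \ref{lem:chord} gives a constant $M$ and arbitrarily long $r$-chord-arc curves
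starting at $0$ such that $W_\gamma(s)\geq\beta s-M$ for all $s$. A subsequence
converges locally uniformly to a map on $[0,\infty)$ of speed at most $1$, which
satisfies both this inequality and the chord-arc inequality. Since the speed is at
most $1$, both remain true after parametrization by length. We obtain
$\beta'\geq\beta$, which is false.

{\em Step 3: the fixed point.}\\
For $\sigma>0$ and $h\in\K$, let $h_\sigma$ be the mollification of $h$ at scale
$\sigma$. As $a$ is Lipschitz-continuous, the function
$R_\sigma h:=(h_\sigma-h_\sigma(0))/(1+C\sigma)$ belongs to $\K$ for a suitable $C$.
By Steps 1 and 2, the map $V\mapsto V^{R_\sigma h[V]}$ is continuous from $\V_n$ to
itself. Schauder's theorem gives a fixed point $V_\sigma$.

Along a sequence $\sigma\to0$, we have $V_\sigma\to V$ in $\V_n$ and
$\nabla V_\sigma\rightharpoonup\nabla V$ weakly in $L^2$. By \eqref{eq:cont},
$\nabla R_\sigma h[V_\sigma]\to\nabla h[V]$ in $L^2_\loc$. Inequality \eqref{eq:HJ}
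is linear in $\nabla V$, so it passes to the limit on compact subsets of
$U:=\{V>0\}$. Thus $V$ is a potential for $h[V]$ in $U$, and $V(0)\geq M_n$.

{\em Step 4: conclusion.}\\
Consider the pair $(w,g[V])$, for which $\nu_1=(1-V)^+\rho$. We have
$\int_{\R^N\setminus U}\rho\leq\int\nu_1=1$, so Proposition \ref{pro:key} applies.
In what follows the constants do not depend on $n$. Since $V\leq1$ wherever
$\nu_1>0$,
$$\int V(\nu_1-\nu_0)\leq C-M_n .$$
By \eqref{eq:dom}, $-\xi\leq C$ in $B_1$. Since $w$ is bounded and $\nu_1\leq\rho$,
$$\xi=2\log w-\log Z-\log\rho\leq C-\log\nu_1 .$$
We now use the inequality $-t\log t\leq ts+e^{-s}$ with $t=\nu_1(x)$ and
$s=\alpha|x|$, where $\alpha>0$ is small. Together with \eqref{eq:moment}, it gives
$$\int\xi(\nu_1-\nu_0)\leq C+\alpha(1+CT)+\int e^{-\alpha|x|}\leq\e T+C .$$
Proposition \ref{pro:key} then yields $M_n\leq C$. This contradicts Step 2.\qed

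\section{Optimality of the bounds}\label{sec:lower}

We still assume \eqref{eq:H}. The zero order terms that we construct have the form
$c=-e^{-u}L_0e^u$, with $\nabla u$ and $D^2u$ bounded. Such a $c$ is bounded, and
$\la\geq0$ because $Le^u=0$.

\subsection{A zero order term adapted to a curve}

For $\sigma>0$, let $\Phi$ be the probability density proportional to
$\exp(-\sqrt{1+|x|^2/\sigma^2})$. Given $\beta>0$ and a curve or ray $\gamma$, we set
$$\rho_\ell(x):=\frac1\beta\int_0^\ell\Phi(x-\gamma(s))\,ds,\qquad
\text{so that}\quad\int\rho_\ell=\frac\ell\beta .$$
If $\gamma$ is $r$-chord-arc, then $\rho_\ell$ is bounded independently of $\gamma$
and $\ell$.

\begin{proposition}\label{pro:curve}
Given $\beta,r,\e>0$, there are $\sigma,C>0$ with the following property. Let
$\gamma$ be an $r$-chord-arc curve or ray starting at $0$, of length
$\ell_0\in[1,\infty]$. Then there is a smooth function $u_\gamma$, with
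$u_\gamma(0)=0$ and $|\nabla u_\gamma|+|D^2u_\gamma|\leq C$, such that
$c_\gamma:=-e^{-u_\gamma}L_0e^{u_\gamma}$ satisfies
\begin{equation}\label{eq:curve}
\log\frac{\psi(\gamma(\ell))}{\psi(0)}\leq\int\rho_\ell\,
\frac{(L_0+c_\gamma)\psi}\psi+\Big(\frac\beta4+\e\Big)\ell
-\frac{W_\gamma(\ell)}2+C_\Lambda
\end{equation}
for all finite $\ell\in(0,\ell_0]$ and all $\psi>0$ with $|L_0\psi|\leq\Lambda\psi$.
The constant $C_\Lambda$ does not depend on $\gamma$, $\ell$, $\psi$.
\end{proposition}

We need the fact that $\omega$ is almost a gradient near a chord-arc curve. Its
proof is given after that of the proposition.

\begin{lemma}\label{lem:ext}
Given $r,\vartheta>0$, there are $d,C>0$ such that, for any $r$-chord-arc curve or
ray $\gamma$, some smooth function $V$ satisfies
$$|\nabla V|+|D^2V|\leq C,\qquad|V\circ\gamma-W_\gamma|\leq C,$$
and $|\nabla V-\omega|\leq4\vartheta$ within distance $d$ of $\gamma$.
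\end{lemma}

\begin{proof}[Proof of Proposition \ref{pro:curve}]
Let $V$ be given by Lemma \ref{lem:ext}, with $\vartheta$ to be chosen. Let
$\rho:=\rho_{\ell_0}$ and
$$u_\gamma:=\tfrac12(\log\rho-V)+\text{const},\qquad u_\gamma(0)=0 .$$
Since $|\nabla\Phi|\leq\Phi/\sigma$ and $|D^2\Phi|\leq C\Phi/\sigma^2$, the
derivatives of $u_\gamma$ are bounded as required. On $\gamma$, the function $\rho$
lies between two positive constants, because $\ell_0\geq1$. Hence
$u_\gamma(\gamma(\ell))=-W_\gamma(\ell)/2+O(1)$.

We use the scalar product with weight $\rho_\ell$. Set
$$\eta:=\log\psi-u_\gamma,\qquad q:=\omega-\nabla V+\nabla\log(\rho/\rho_\ell),$$
$$j(x):=\frac{a^{-1}(x)}{\rho_\ell(x)}\int_0^\ell\Phi(x-\gamma(s))\gamma'(s)\,ds .$$
By \eqref{eq:loglip}, $\eta$ is Lipschitz-continuous, and so
$$\ip j{\nabla\eta}=(\Phi*\eta)(\gamma(\ell))-(\Phi*\eta)(0)
=\log\frac{\psi(\gamma(\ell))}{\psi(0)}+\frac{W_\gamma(\ell)}2+O(1).$$
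Identity \eqref{eq:DV}, with $w=e^{u_\gamma}$, gives
$$\ip j{\nabla\eta}-\int\rho_\ell\frac{(L_0+c_\gamma)\psi}\psi
=\ip{j-q}{\nabla\eta}-\|\nabla\eta\|^2\leq\tfrac14\|j-q\|^2 .$$
It remains to show that $\|j-q\|^2\leq(\beta+4\e)\ell+C$. We estimate three terms.

First, by the Cauchy-Schwarz inequality and the Lipschitz continuity of $a$,
$$\|j\|^2\leq\beta\int_0^\ell\!\!\int\Phi(x-\gamma(s))\,
|\gamma'(s)|^2_{a^{-1}(x)}\,dx\,ds\leq\beta(1+C'\sigma)\ell,$$
where $C'$ depends only on $N$ and $a$.

Second, the mass of $\Phi$ outside $B_d$ tends to $0$ with $\sigma$. For $\sigma$
small, depending on $\vartheta$ and $r$, we therefore have
$\|\omega-\nabla V\|^2\leq C'\vartheta^2\ell/\beta$.

Third, let $\hat\rho:=\rho-\rho_\ell$. Then
$|\nabla\log(\rho/\rho_\ell)|\leq2\hat\rho/(\sigma\rho)$ and
$\rho_\ell(\hat\rho/\rho)^2\leq(\rho_\ell\hat\rho)^{1/2}$. For $s\leq\ell\leq t$,
the chord-arc property yields
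$$|x-\gamma(\ell)|+(t-s)\leq C\big(|x-\gamma(s)|+|x-\gamma(t)|\big).$$
Integrating $\Phi(x-\gamma(s))\Phi(x-\gamma(t))$ over such $s,t$, we find
$\rho_\ell\hat\rho\leq Ce^{-|x-\gamma(\ell)|/C}$. Hence
$\|\nabla\log(\rho/\rho_\ell)\|\leq C$, independently of $\gamma$ and $\ell$.

We conclude by choosing first $\vartheta$ and then $\sigma$ small enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Let $P_s(x):=W_\gamma(s)+\omega(\gamma(s))\cdot(x-\gamma(s))$. Then
$$W_\gamma(t)-P_s(\gamma(t))=\int_s^t\big(\omega(\gamma(\tau))-\omega(\gamma(s))
\big)\cdot\gamma'(\tau)\,d\tau .$$
Since $|t-s|\leq|\gamma(t)-\gamma(s)|/r$, the modulus of this quantity is at most
$C_1|\gamma(t)-\gamma(s)|$. By the uniform continuity of $\omega$, there is $d_1>0$
such that it is at most $\vartheta|\gamma(t)-\gamma(s)|$ when
$|\gamma(t)-\gamma(s)|\leq2d_1$. We may also assume that
$|\omega(x)-\omega(x')|\leq\vartheta$ for $|x-x'|\leq d_1$. The functions
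$$F_s(x):=P_s(x)+2\vartheta|x-\gamma(s)|+2C_1(|x-\gamma(s)|-d_1)^+$$
have a common Lipschitz constant $C_2$, and
$$F_s(\gamma(t))\geq W_\gamma(t)+\vartheta|\gamma(t)-\gamma(s)|,$$
with equality for $s=t$. So $V_0:=\min_sF_s$ is well defined, it has Lipschitz
constant $C_2$, and $V_0\circ\gamma=W_\gamma$.

Choose $d$ with $2d+4C_2d/\vartheta<d_1$. Suppose that $|x-\gamma(t)|\leq2d$ and
$V_0(x)=F_s(x)$. From $F_s(x)\leq F_t(x)$ we get
$\vartheta|\gamma(t)-\gamma(s)|\leq4C_2d$, and so $|x-\gamma(s)|<d_1$. Near $x$, the
function $V_0-P_s$ is thus touched from above at $x$ by a function with Lipschitz
constant $2\vartheta$. If $V_0$ is differentiable at $x$, it follows that
$|\nabla V_0(x)-\omega(x)|\leq3\vartheta$. The mollification of $V_0$ at scale $d$
has the required properties.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

The three gaps are nonnegative, so there is nothing to prove when the relevant
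number $\beta'$ or $\beta''$ vanishes. Below, given $\beta>0$, we take any
$\mu\in(0,\beta^2/4)$ and then $\e>0$ such that
\begin{equation}\label{eq:mu}
\mu/\beta+2\e\leq\beta/4 .
\end{equation}

{\em Step 1: if $0<\beta<\beta'$, there is $c$ with $\la\geq0$ and
$\la'\leq-\mu$.}\\
Take a chord-arc ray $\gamma$ starting at $0$ such that $W_\gamma(s)-\beta s$ is
bounded below, and let $c:=c_\gamma$. Then $\la\geq0$. Lemma \ref{lem:sub}, with
$z=0$ and a large constant $M$ as supersolution, provides solutions of
$$(L-\mu)\psi_n=\psi_n^2-\one_{\{|x|>n\}}\quad\text{in }\R^N,\qquad
0\leq\psi_n\leq M .$$
By \eqref{eq:lower} for the operator $L-\mu-\psi_n$, we have $\psi_n\geq\kappa$ for
$|x|>n$, with $\kappa$ independent of $n$. Hence $\psi_n>0$,
$|L_0\psi_n|\leq\Lambda\psi_n$ and $|\nabla\log\psi_n|\leq C$, uniformly in $n$. Fix
$\tau\in(0,\kappa)$ so small that
$$\int\Phi(x)\min(M,\tau e^{C|x|})\,dx\leq\e\beta .$$
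Suppose that $\psi_n(0)<\tau$, and let $\ell$ be the first time at which
$\psi_n(\gamma(\ell))=\tau$. Then $\int\rho_\ell\psi_n\leq\e\ell$. Since
$L\psi_n/\psi_n\leq\mu+\psi_n$, \eqref{eq:curve} and \eqref{eq:mu} give
$$\log\frac\tau{\psi_n(0)}\leq\frac{\beta\ell-W_\gamma(\ell)}2+C_\Lambda\leq C .$$
So $\psi_n(0)$ stays away from $0$ in all cases. A subsequence of $(\psi_n)$
converges to a bounded positive solution of $(L-\mu)\psi=\psi^2$. Thus
$\la'\leq-\mu$.

{\em Step 2: if $0<\beta<\beta''$, there is $c$ with $\la'\geq0$ and
$\la''\leq-\mu$.}\\
For some $r>0$, there are curves $\gamma\in\Gamma_r(\ell)$ with
$W_\gamma(\ell)\geq\beta\ell$ and $\ell$ arbitrarily large. Let $R_1:=1$. Given
$R_n$, choose such a curve $\gamma_n$ of length $\ell_n\geq nR_n^N$, and call
$\rho^n$ its density $\rho_{\ell_n}$. Then choose $R_{n+1}\geq8R_n$ such that
$\int_{|x|>R_{n+1}/2}\rho^n\leq1$.

Let $\chi_n$ be a smooth cutoff function supported in $\{R_n<|x|<R_{n+1}\}$, equal
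to $1$ on $S_n:=\{2R_n\leq|x|\leq R_{n+1}/2\}$, and such that
$|x||\nabla\chi_n|+|x|^2|D^2\chi_n|\leq C$. Define
$$u_0:=\sqrt{1+|x|^2},\qquad u:=u_0+\sum_n\chi_n(u_{\gamma_n}-u_0),\qquad
c:=-e^{-u}L_0e^u .$$
Since $|u_{\gamma_n}(x)|\leq C|x|$, the first and second derivatives of $u$ are
bounded, and so is $c$.

We have $Le^u=0$, and $u\geq R_n$ on $\partial B_{R_n}$. If $Lz\geq0$ and $z\leq1$
in $\R^N$, the weak maximum principle for $ze^{-u}$ gives $z\leq e^{u-R_n}$ in
$B_{R_n}$. Letting $n\to\infty$, we get $z\leq0$. So the MP holds, and $\la'\geq0$.

Assume by contradiction that $\la''>-\mu$. Then some positive function $\phi$
satisfies $(L-\mu)\phi\leq-1$. Hence $(L-\mu)\psi=-1$ has a minimal positive
solution. By \eqref{eq:lower}, $\inf\psi>0$, and so $|L_0\psi|\leq\Lambda\psi$ for
some $\Lambda$. Since $c=c_{\gamma_n}$ a.e.~in $S_n$,
$$\int\rho^n\,\frac{(L_0+c_{\gamma_n})\psi}\psi
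\leq\frac{\mu\ell_n}\beta+C\int_{\R^N\setminus S_n}\rho^n
\leq\frac{\mu\ell_n}\beta+CR_n^N .$$
Now \eqref{eq:curve} and \eqref{eq:mu} give
$\log\psi(\gamma_n(\ell_n))\leq-(\e-C/n)\ell_n+C$, which tends to $-\infty$. This
contradicts $\inf\psi>0$.

Letting $\mu\to\beta^2/4$, and then $\beta\to\beta'$ or $\beta\to\beta''$, we obtain
$$\sup_c(\la-\la')\geq\frac{(\beta')^2}4,\qquad
\sup_c(\la-\la'')\geq\sup_c(\la'-\la'')\geq\frac{(\beta'')^2}4 .$$
Together with \eqref{eq:goal}, this proves the theorem.\qed

\section{Conditions for the equality of the three eigenvalues}

\subsection{Proof of Corollary \ref{cor:main}}

Statement (i) is contained in Theorem \ref{thm:main}. If $\la>(\beta')^2/4$, then
$\la'>0$, and the MP holds by Theorem \ref{thm:MP}. If $\mu<(\beta')^2/4$, there is
a bounded $c$ with $\la-\la'>\mu$. After adding a constant to $c$, we have
$\la>\mu$ and $\la'<0$, so the MP fails. This proves (ii).

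We turn to (iii). If $\omega=\nabla V$ with $V$ periodic, all circulations are
bounded by the oscillation of $V$, and $\beta'=\beta''=0$. Conversely, suppose that
$\beta'=0$. For $1\leq i\leq N$ and a smooth $1$-periodic map $z:\R\to e_i^\perp$,
let
$$P(z):=\int_0^1\omega(te_i+z(t))\cdot(e_i+z'(t))\,dt .$$
After a modification for $|t|\leq1$, the two halves of the graph of $z$ become
chord-arc rays starting at $0$. Their circulations per period are $P(z)$ and
$-P(z)$. Hence $P(z)=0$.

This property passes to the translates of $\omega$, and so to any mollification
$\tilde\omega$. Computing the first variation of $P$ at the constant maps $z$, we
find $\partial_j\tilde\omega_i=\partial_i\tilde\omega_j$. The vanishing of $P$ at
these maps shows that $\tilde\omega$ has zero mean. Thus $\tilde\omega$ is the
gradient of a periodic function, and so is the uniform limit $\omega$.\qed

\begin{counter}\label{ce:nodrift}
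There is a bounded $c$ such that the operator
$$L=\partial_{11}+(2+\sin(x_1+x_2))\,\partial_{22}+c(x)\quad\text{in }\R^2$$
satisfies $\la''<\la'$.
\end{counter}

\begin{proof}
Writing $L$ in the form \eqref{eq:L}, we find
$\omega=(0,-\partial_2\log(2+\sin(x_1+x_2)))$. This field is not a gradient.
Statements (i) and (iii) of Corollary \ref{cor:main} apply.
\end{proof}

\subsection{Proof of Theorem \ref{thm:domain}}\label{sec:domain}

We know that $\la'\leq\la$ and $\la''\leq\la$. It is therefore enough to assume
$\la>D^2/4$ and to prove that $\la'\geq0$ and, in case (ii), that $\la''\geq0$.

Let $m:=e^V\max(|x|,R)^{-k}$ and $q:=\omega-\nabla\log m$. Choose $k$ so large that
$m$ is integrable in $\Om$, as well as $(c^+)^2m$ in case (ii). Since
$|a(x)|=o(|x|^2)$, we can then choose $R$ so large that
$\e:=\la-\frac14\operatorname{ess\,sup}|q|_a^2>0$. We have
$$Lu=m^{-1}\dv(m\,a\nabla u)+q\cdot a\nabla u+cu .$$
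Let $\zeta\in H^1$ have compact support in $\Om$. Multiplying $-L\vp=\la\vp$ by
$\zeta^2m/\vp$ and writing $p:=\nabla\log\vp$, we get
\begin{align*}
\la\int\zeta^2m&=\int\big[(2\nabla\zeta-\zeta q)\cdot a(\zeta p)
-|\zeta p|_a^2-c\zeta^2\big]m\\
&\leq\int\big[|\nabla\zeta-\tfrac12\zeta q|_a^2-c\zeta^2\big]m .
\end{align*}
Expanding the square yields
\begin{equation}\label{eq:Q}
Q(\zeta):=\int\big[|\nabla\zeta|_a^2-\zeta\,q\cdot a\nabla\zeta-c\zeta^2\big]m
\geq\e\int\zeta^2m .
\end{equation}

(i) If $\la'<0$, there is a bounded $u>0$ with $Lu\geq0$ which tends to $0$ on
$\partial\Om$. Let $z:=(u-t)^+$ with $t>0$. Let $\chi_n$ be a cutoff function equal
to $1$ in $B_n$, supported in $B_{2n}$, with $|\nabla\chi_n|\leq2/n$. Then $\chi_nz$
has compact support in $\Om$. Testing $Lu\geq0$ against $\chi_n^2zm$, we obtain
$$Q(\chi_nz)\leq t\int c\chi_n^2zm
+\int z^2\big(|\nabla\chi_n|_a^2+|q|_a|\nabla\chi_n|_a\big)m .$$
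We use \eqref{eq:Q} and let $t\to0$. As $|\nabla\chi_n|_a$ is bounded uniformly in
$n$, this gives
$$\e\int_{\Om\cap B_n}u^2m\leq C\int_{\Om\setminus B_n}m .$$
Letting $n\to\infty$, we get $u\equiv0$, a contradiction.

(ii) Let $\Om_n\Subset\Om$ be smooth domains increasing to $\Om$. Since $\la>0$, the
problems $Lw_n=-c^+$ in $\Om_n$, $w_n=0$ on $\partial\Om_n$, have nonnegative
solutions, which are nondecreasing in $n$. By \eqref{eq:Q},
$$\e\int w_n^2m\leq Q(w_n)=\int c^+w_nm .$$
So $(w_n)$ is bounded in $L^2(m\,dx)$. By interior estimates, it converges to a
solution $w\geq0$ of $Lw=-c^+$ in $\Om$. Then $L(1+w)=c-c^+\leq0$, and
$\la''\geq0$.\qed

\begin{counter}\label{ce:quadratic}
Consider the self-adjoint operator $Lu=((1+x^2)u')'+c(x)u$ in $\R$. There are
bounded functions $c$ for which $\la'<\la$, and others for which $\la''<\la'$.
\end{counter}

\begin{proof}
The change of variable $x=\sinh t$ preserves the three eigenvalues and turns $L$
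into $\partial_{tt}+\tanh t\,\partial_t+c(\sinh t)$. For this operator
$\beta'=\beta''=1$. By Theorem \ref{thm:main}, the supremum of each gap is $1/4$.
\end{proof}

\end{document}
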